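\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Standing Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\dd}{\mathrm{d}}

\title{Killed paths and a short proof of the\\
martingale criterion for stochastic exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
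This note gives a short proof of Ruf's necessary and sufficient condition for
a stochastic exponential, driven by a solution to a stochastic differential
equation, to be a (uniformly integrable) martingale. The auxiliary measure in
that condition is obtained directly, as the law of a pointwise limit of killed
paths. Both equivalences then follow from one identity.
\end{abstract}

\section{Introduction}

This note concerns the answer that Ruf \cite[Theorem~3.3]{Ruf} gave to the
question of when a stochastic exponential is a true martingale. In that result
the exponential is driven by a solution to a stochastic differential equation
with path-dependent coefficients. The solution may explode and need not be
unique, and the exponential may hit zero. We prove the result in the same
generality from textbook facts.

Informally, suppose that
$\dd X_t=b(t,X)\,\dd t+\sigma(t,X)\,\dd W_t$ under a measure $\P$. With
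$a=\sigma\sigma\tr$ and a further functional $\mu$, put
\[
A=\int_0^\cdot(\mu\tr a\mu)(s,X)\,\dd s,\qquad
Z=\exp\Big(\int_0^\cdot(\mu\tr\sigma)(s,X)\,\dd W_s-\frac12A\Big).
\]
Let $\tau_n$ be the first time that $A$ exceeds $n$. Under the measure $\Q_n$
with density $Z_{\tau_n}$, the process $X$ has drift $b+a\mu$ up to $\tau_n$.
There are two things to prove: that a single measure $\Q$ agrees with each
$\Q_n$ up to $\tau_n$, and that $Z$ is a martingale exactly when $A$ stays
finite under $\Q$.

The difficulty lies in the first claim, because $\Q$ may charge events that
are null under every $\Q_n$. In Proposition~\ref{P} we draw, for each $n$, a
path from $\Q_n$ killed at $\tau_n$, in such a way that each path continues its
predecessor. The measure $\Q$ is the law of their pointwise limit. The second
claim, Theorem~\ref{T}, then takes a few lines. Besides basic martingale theory
and It\^o's formula, we use only Kolmogorov's existence theorem for random
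sequences. Girsanov's theorem serves to identify the drift under $\Q$.
Section~\ref{S:ex} contains two examples.

\subsection*{Related literature}

The closest proofs are those of Ruf \cite{Ruf} and, for general
semimartingales, of Criens and Glau \cite{CG}; see also \cite{CFR,KKN}. Both
work with the strict pasts $\M_{\tau_n-}$ of the stopping times, and construct
$\Q$ from three results:
\begin{enumerate}
\item these sigma algebras form a standard system, that is, each is standard
Borel and decreasing sequences of atoms have nonempty intersection
\cite[Appendix]{F};
\item consistent measures on a standard system extend to the sigma algebra
that it generates \cite[Section~V.4]{Pa};
\item a measure on that sigma algebra extends further to all events
\cite[Theorem~E.2]{PR}.
\end{enumerate}
They then pass from $\M_{\tau_n-}$ back to $\M_{\tau_n}$. The proof below has
no strict pasts, no standard systems, and no second extension. It needs only
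the textbook case of the second result, for product spaces, and the explicit
parametrization \eqref{E:Borel} of the path space. Moreover, one inequality,
\eqref{E:power}, replaces both Novikov's condition and the
Dambis--Dubins--Schwarz theorem used in \cite{Ruf} (or the strong law for
local martingales used in \cite{CG}).

Several ingredients are borrowed. The measure $\Q$ is a version of F\"ollmer's
measure \cite{F,Meyer}. Killing operators and projective limits are classical
tools in that context; see \cite{Meyer,AJ} and \cite[Section~62]{Sharpe}. The
times $\tau_n$, and the use of their strict increase, come from \cite{Ruf}. The
identity behind \eqref{E:power} is standard; see, for example, \cite{Kaz}. The
computation in Theorem~\ref{T}, which replaces the separate arguments for the
two implications in \cite{Ruf}, is the classical loss-of-mass argument.
Versions of it appear in \cite[Section~3.7]{McKean}, in
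\cite{CFY,CFR,KKN,CG}, and recently in \cite{BX}. The contribution of this note
is the short construction and identification of $\Q$, which makes the whole
proof self-contained.

\section{Setup}

The setup and the standing assumptions are those of \cite{Ruf}.

\subsection{Generalized local martingale problem}

Let $E\subset\R^d$ be open and let $\Delta\notin\R^d$ be a cemetery state. The
space $\Omega$ consists of the paths $\omega:[0,\infty)\to E\cup\{\Delta\}$
that are continuous and $E$--valued before some lifetime
$\zeta(\omega)\in[0,\infty]$ and equal $\Delta$ from then on. With $X$ the
canonical process, put
\[
\M_t:=\bigcap_{u>t}\sigma(X_r:r\le u),\qquad \M:=\sigma(X_r:r\ge0).
\]
The filtration is not completed; stochastic integrals are taken in adapted
versions, as in \cite{JS}. Stopping times may be infinite,
$\inf\emptyset:=\infty$, and a stopping time in a superscript denotes
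stopping. For $s\in[0,\infty]$, the \emph{killed path} $k_s\omega\in\Omega$
equals $\omega$ on $[0,s)$ and $\Delta$ on $[s,\infty)$. The map
$(s,\omega)\mapsto k_s\omega$ is measurable.

The space $(\Omega,\M)$ is a Borel space, meaning that it is measurably
isomorphic to a Borel subset of a Polish space. Indeed, apart from the single
path with $\zeta=0$, the map
\begin{equation}\label{E:Borel}
\omega\longmapsto
\Big(\zeta(\omega),\ u\mapsto\omega\Big(\frac{u}{1+u/\zeta(\omega)}\Big)\Big)
\end{equation}
is a bijection onto the Polish space $(0,\infty]\times C([0,\infty),E)$. Its
inverse sends $(z,w)$ to the path $t\mapsto w(t/(1-t/z))$ with lifetime $z$.
Both maps are measurable, since the evaluation of right-continuous paths is
jointly measurable.

Fix $x_0\in E$ and progressively measurable functions $b$ and $a$ on
$[0,\infty)\times\Omega$, with values in $\R^d$ and in the symmetric
nonnegative definite $d\times d$ matrices, respectively. For $f\in C^2(E)$
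write
\[
L^b_tf:=\nabla f(X_t)\tr b(t,X)
+\tfrac12\operatorname{trace}\big(a(t,X)\nabla^2f(X_t)\big).
\]

\begin{assumption}\label{A1}
The probability measure $\P$ on $(\Omega,\M)$ solves the generalized local
martingale problem for $(E,x_0,a,b)$. That is, $\P(X_0=x_0)=1$ and there are
closed sets $E_n\uparrow E$, with exit times
$\rho_n:=\inf\{t\ge0:X_t\notin E_n\}$, such that $\P(\rho_n=\zeta<\infty)=0$ and
\[
f(X^{\rho_n})-\int_0^{\cdot\wedge\rho_n}L^b_tf\,\dd t
\]
is a $\P$--local martingale for all $n\in\N$ and $f\in C^2(E)$.
\end{assumption}

We write $\E$ for expectation under $\P$.

\subsection{A nonnegative local martingale}

Fix a progressively measurable $\mu:[0,\infty)\times\Omega\to\R^d$ and put
$c_t:=(\mu\tr a\mu)(t,X)$.

\begin{assumption}
The function $t\mapsto\int_0^{t\wedge\zeta}c_s\,\dd s$ does not jump to
infinity, $\P$--almost surely.
\end{assumption}

For $n\in\N$ and $t\in[0,\infty]$ define
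\begin{align*}
\theta_n&:=n\wedge\rho_n\wedge\inf\Big\{u\ge0:\int_0^uc_s\,\dd s>n\Big\},&
\theta&:=\lim_{n\uparrow\infty}\theta_n,\\
A_t&:=\int_0^{t\wedge\theta}c_s\,\dd s,&
\tau_n&:=\inf\{u\ge0:A_u>n\}.
\end{align*}
On \emph{every} path, $A_{\theta_n}\le n$, and hence $\theta_n\le\tau_n$. In
particular, $A$ is finite and continuous before $\theta$. It is left-continuous
at $\theta$ by monotone convergence, and constant afterwards. So
$A:[0,\infty]\to[0,\infty]$ is continuous, and therefore, on all of $\Omega$,
\begin{equation}\label{E:tau}
A_{\tau_n}\le n,\qquad \{\tau_n<t\}=\{A_t>n\},\qquad
\tau_n<\tau_{n+1}\ \text{ whenever }\tau_{n+1}<\infty.
\end{equation}

The continuous $\P$--local martingales
\[
M^n:=\int_0^{\cdot\wedge\theta_n}\mu(s,X)\tr\big(\dd X_s-b(s,X)\,\dd s\big)
\]
satisfy $(M^{n+1})^{\theta_n}=M^n$ and $\langle M^n\rangle=A^{\theta_n}$. The
process of interest is
\[
Z_t:=\lim_{n\uparrow\infty}\exp\Big(M^n_t-\frac12A_{t\wedge\theta_n}\Big),
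\qquad t\in[0,\infty].
\]
Thus $Z$ is a stochastic exponential before $\theta$ and is frozen at its left
limit from $\theta$ on. That limit exists almost surely, because Doob's
upcrossing bound for the nonnegative supermartingales $Z^{\theta_n}$ does not
depend on $n$. Stopping when $Z$ reaches a given level and using bounded
convergence shows that $Z$ is a continuous local martingale. By Fatou's lemma
it is a supermartingale on $[0,\infty]$, with $Z_0=1$.

\begin{lemma}[Two properties of $Z$]\label{L}
Each $Z^{\tau_n}$ is a uniformly integrable $\P$--martingale. For each
$t\in[0,\infty]$, we have $Z_t=0$ on $\{A_t=\infty\}$, $\P$--almost surely.
\end{lemma}

\begin{proof}
For $\lambda>0$, the process $\exp(\lambda M^m-\lambda^2A^{\theta_m}/2)$ is a
nonnegative local martingale. Hence, for all stopping times $\eta$ and
$m\in\N$,
\begin{equation}\label{E:power}
\E\Big[(Z_{\eta\wedge\theta_m})^\lambda
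\exp\Big(\frac{\lambda(1-\lambda)}2A_{\eta\wedge\theta_m}\Big)\Big]\le1.
\end{equation}
With $\lambda=2$ we get $\E[(Z_{\eta\wedge\tau_n\wedge\theta_m})^2]\le e^n$ for
all $\eta$ and $m$. So the local martingales $Z^{\tau_n\wedge\theta_m}$, and
their limit $Z^{\tau_n}$, are martingales bounded in $L^2$. With $\lambda=1/2$,
Fatou's lemma shows that
$\liminf_m(Z_{t\wedge\theta_m})^{1/2}\exp(A_{t\wedge\theta_m}/8)$ is almost
surely finite. This gives the second claim.
\end{proof}

\section{Main result}

We use Kolmogorov's theorem in the following form \cite[Theorem~6.14]{Kal}. Let
$S$ be a Borel space and let $\nu_n$ be probability measures on $S^n$ with
$\nu_{n+1}(\,\cdot\times S)=\nu_n$. Then some probability space carries
$S$--valued random variables $\xi_1,\xi_2,\dots$ such that
$(\xi_1,\dots,\xi_n)$ has law $\nu_n$ for each $n$.

\begin{proposition}[Existence of the related measure]\label{P}
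There is a probability measure $\Q$ on $(\Omega,\M)$ such that
\begin{equation}\label{E:Q}
\Q(B)=\E[Z_{\tau_n}\1_B]\qquad\text{for all $n\in\N$ and $B\in\M_{\tau_n}$.}
\end{equation}
Every such measure solves the martingale problem with drift
$\widehat b:=b+a\mu$ up to $\theta$. That is, $\Q(X_0=x_0)=1$ and
$f(X^{\theta_n})-\int_0^{\cdot\wedge\theta_n}L^{\widehat b}_tf\,\dd t$ is a
$\Q$--local martingale for all $n\in\N$ and $f\in C^2(E)$.
\end{proposition}

\begin{proof}
\emph{Construction.} Put $\dd\Q_n:=Z_{\tau_n}\,\dd\P$. By Lemma~\ref{L} and
optional stopping, these are probability measures with $\Q_{n+1}=\Q_n$ on
$\M_{\tau_n}$. The pair $(\tau_j,k_{\tau_j}X)$ is $\M_{\tau_j}$--measurable.
Kolmogorov's theorem, with $S=[0,\infty]\times\Omega$, therefore provides
random pairs $(T_j,Y^j)$, under some probability measure $\bR$, such that for
each $n$,
\[
(T_j,Y^j)_{j\le n}\ \text{ under $\bR$ has the law of }\
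(\tau_j,k_{\tau_j}X)_{j\le n}\ \text{ under $\Q_n$.}
\]
After discarding a null set, we have $T_j\le T_{j+1}$ and $Y^j=k_{T_j}Y^{j+1}$
for all $j$. Each path thus continues its predecessor, and for each $t$ the
sequence $(Y^j_t)_{j\in\N}$ is eventually constant. The pointwise limit $Y$ is
a random element of $\Omega$, with lifetime $\sup_j\zeta(Y^j)$, and
$k_{T_j}Y=Y^j$ for all $j$. Let $\Q$ be the law of $Y$.

\emph{Identification.} Fix $B\in\M_{\tau_n}$. Put $B_s:=B\cap\{\tau_n<s\}$ for
$s<\infty$, and $B_\infty:=B$. The set $\{(s,\omega):\omega\in B_s\}$ is
measurable, and
\[
\omega\in B_s\iff k_s\omega\in B_s,\qquad\qquad
\omega\in B\iff\omega\in B_{\tau_{n+1}(\omega)}.
\]
The first equivalence holds because $B_s\in\sigma(X_r:r<s)$; for finite $s$,
this event is the union of $B\cap\{\tau_n\le q\}\in\M_q$ over the rationals
$q\in[0,s)$. The second follows from the last part of \eqref{E:tau}. Hence
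\begin{align*}
\Q(B)\ge\bR\big(Y\in B_{T_{n+1}}\big)
&=\bR\big(Y^{n+1}\in B_{T_{n+1}}\big)\\
&=\Q_{n+1}\big(k_{\tau_{n+1}}X\in B_{\tau_{n+1}}\big)
=\Q_{n+1}(B)=\Q_n(B).
\end{align*}
The same inequality for $\Omega\setminus B$ forces equality, which is
\eqref{E:Q}.

\emph{The drift.} Since $\theta_n\le\tau_n$, any $\Q$ satisfying \eqref{E:Q}
has density $Z_{\theta_n}$ on $\M_{\theta_n}$. In particular, $\Q(X_0=x_0)=1$.
The $\P$--local martingale
$N:=f(X^{\theta_n})-\int_0^{\cdot\wedge\theta_n}L^b_tf\,\dd t$ is constant
after $\theta_n$. So $N-\langle N,M^n\rangle$ is a $\Q$--local martingale by
Girsanov's theorem \cite[Theorem~VIII.1.4]{RY}. This is the claim, as
$\langle N,M^n\rangle
=\int_0^{\cdot\wedge\theta_n}\nabla f(X_t)\tr(a\mu)(t,X)\,\dd t$.
\end{proof}

We now prove the characterization in \cite[Theorem~3.3]{Ruf}.

\begin{theorem}[Characterization of the martingale property]\label{T}
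Let $\Q$ be any probability measure satisfying \eqref{E:Q}. Then
\begin{equation}\label{E:mass}
\E[Z_t]=\Q\Big(\int_0^{t\wedge\theta}\mu(s,X)\tr a(s,X)\mu(s,X)\,\dd s
<\infty\Big)\qquad\text{for all }t\in[0,\infty].
\end{equation}
The process $Z$ is a $\P$--martingale if and only if this probability equals
one for all $t<\infty$. It is a uniformly integrable $\P$--martingale if and
only if this probability equals one for $t=\infty$.
\end{theorem}

\begin{proof}
Split along the event $\{\tau_n<t\}=\{A_t>n\}\in\M_{\tau_n}$. Lemma~\ref{L} and
\eqref{E:Q} give
\[
1=\E[Z_{t\wedge\tau_n}]=\E\big[Z_t\1_{\{A_t\le n\}}\big]+\Q(A_t>n).
\]
Let $n\uparrow\infty$. Since $Z_t$ vanishes on $\{A_t=\infty\}$, monotone
convergence yields $1=\E[Z_t]+\Q(A_t=\infty)$, which is \eqref{E:mass}. The
supermartingale $Z$ is a martingale on $[0,t]$ exactly when $\E[Z_t]=1$. For
$t=\infty$, this means that it is a uniformly integrable martingale.
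\end{proof}

\begin{remark}[Push-forward formulation]
In \cite[Definition~2.1]{Ruf}, a solution up to $\theta$ is described through
the laws of stopped paths. One asks for stopping times $\eta_n$, increasing
$\Q$--almost surely to $\theta$, such that the law of $X^{\eta_n}$ solves the
problem with coefficients $a\1_{\{t<\eta_n\}}$ and
$\widehat b\1_{\{t<\eta_n\}}$. Theorem~\ref{T} uses only \eqref{E:Q} and so does
not depend on this choice of wording. For completeness, we check that $\Q$ is a
solution in that sense too.

Let $\gamma$ be the infimum of the rationals $q$ for which there is a rational
$r\in[0,q)$ with $X$ constant on $[r,q]$ and
$\int_r^q(|a|+|\widehat b|)(s,X)\,\dd s>0$. This is a stopping time. Where a
continuous semimartingale is constant, so are its quadratic variation and its
finite variation part. Hence $\Q(\gamma\ge\theta)=1$, and
$\eta_n:=\theta_n\wedge\gamma$ satisfies $\eta_n=\theta_n<\zeta$, $\Q$--almost
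surely. For such a path $\omega$, put $u=\eta_n(\omega)$ and
$y=\omega(\cdot\wedge u)$. Then $\zeta(y)=\infty$, and $\eta_n(y)\ge u$ because
the two paths agree before $u$. By the definition of $\gamma$, both
$a(\cdot,y)$ and $\widehat b(\cdot,y)$ vanish almost everywhere on
$[u,\eta_n(y))$. The truncated coefficients therefore have the same integrals
along $y$ as along $\omega$, and the local martingales of Proposition~\ref{P}
carry over to the law of $X^{\eta_n}$.
\qed
\end{remark}

\section{Examples}\label{S:ex}

Both examples are classical and also appear in \cite[Section~4]{Ruf}. In each,
$d=1$ and $a=1$, and the coefficients $b$ and $\mu$ are set to zero at $\Delta$.

\begin{example}[Loss of mass]
Take $E=(0,\infty)$, $E_n=[1/(n+1),n+1]$, $x_0=1$, and $b=-\mu=1/X_t$. Under
$\P$, the process $X$ is a three-dimensional Bessel process and $Z=1/X$. By the
usual $h$--transform relation, the law $\Q$ of Brownian motion killed at zero
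satisfies \eqref{E:Q}. Under $\Q$, the integral $A_t$ is finite exactly when
$t<\zeta$, almost surely. So \eqref{E:mass} recovers the formula
$\E[1/X_t]=2\Phi(1/\sqrt t)-1$ for $t>0$, where $\Phi$ is the standard normal
distribution function.
\qed
\end{example}

\begin{example}[Where the path space enters]
Take $E=\R$, $E_n=[-n,n]$, $x_0=0$, $b=0$, and $\mu=X_t^2$. Then $\P$ is Wiener
measure, and $\E[Z_t]<1$ for some finite $t$ \cite[Section~3.7]{McKean}. Since
$A_t$ is finite on $\{\zeta>t\}$, Theorem~\ref{T} gives $\Q(\zeta\le t)>0$,
although $\Q_n(\zeta=\infty)=1$ for every $n$. Proposition~\ref{P} thus fails on
the Polish space $C([0,\infty),\R)$, and so is not a consequence of
Kolmogorov's theorem alone. The additional fact used in the proof is that
$\Omega$ contains the limit of any sequence of paths in which each path
continues its predecessor.
\qed
\end{example}

\end{document}
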